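\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\dY}{\mathsf{d}_Y}
\newcommand{\Tl}{\Theta_\ell}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Manhattan manifolds and exact dimensionality by counting]{A counting proof of Manhattan regularity and exact dimensionality for relatively Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

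\subjclass[2020]{22E40, 20F67, 28A78}
\keywords{Relatively Anosov groups, Poincar\'e series, Manhattan manifolds, exact dimensionality}

\begin{abstract}
Reyes and Wang proved that the Patterson--Sullivan measures of a relatively Anosov group are exact dimensional and that its Manhattan manifolds are $C^1$. The second theorem is also due to Kim, Oh and Zimmer. These proofs study Bowen--Margulis--Sullivan measures on noncompact flow spaces. We derive both theorems from two elementary estimates for Poincar\'e series, with no flow and no ergodic theorem. The same argument shows that the Manhattan manifolds have locally H\"older continuous derivative.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Patterson \cite{Pat} and Sullivan \cite{Sul}, carried to higher rank by Quint \cite{Qui2} among others, the Poincar\'e series of a discrete group has been studied through conformal measures on its limit set and through the associated flows. For the \emph{relatively Anosov groups} of Kapovich--Leeb \cite{KL} and Zhu--Zimmer \cite{ZZ}, Reyes and Wang \cite{RW} recently obtained two regularity theorems in this way. We show that both can be read off from the series itself.

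The setting is as follows; see Section~\ref{sec:prelim} for details. Let $\G$ be a connected semisimple real algebraic group and $\theta$ a non-empty set of simple roots, with Cartan projection $\mu_\theta:\G\to\fa_\theta$ and Busemann function $\beta^\theta$. Let $\Gamma<\G$ be $\theta$-Anosov relative to $\Pc$, with limit set $\Lambda_\theta$. As in \cite{CZZ,KO,KOZ}, relatively Anosov groups are understood to be non-elementary. (Theorem~\ref{thm:B} fails for some cyclic diagonal subgroups of $\mathsf{SL}(3,\R)$.) For $\psi\in\fa_\theta^*$ we write
\[f_\psi(\gamma)=\psi(\mu_\theta(\gamma)).\]
The form $\psi$ is $(\Gamma,\theta)$-\emph{proper} if $f_\psi(\gamma)\to+\infty$ as $\gamma\to\infty$ in $\Gamma$. For $H<\Gamma$, let $\delta_\psi(H)$ be the critical exponent of $s\mapsto\sum_{\gamma\in H}e^{-sf_\psi(\gamma)}$. A proper form with $\delta_\psi(\Gamma)=1$ has a unique \emph{Patterson--Sullivan measure} \cite{CZZ}, that is, a probability measure $\nu_\psi$ on $\Lambda_\theta$ with
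\[\frac{\mathrm d\gamma_*\nu_\psi}{\mathrm d\nu_\psi}(\xi)=e^{\psi(\beta^\theta_\xi(e,\gamma))}\qquad\text{for all }\gamma\in\Gamma.\]

\subsection{Exact dimensionality}
Let $(Y,\dY)$ be a Gromov model for $(\Gamma,\Pc)$: a roughly geodesic hyperbolic space with a cusp uniform action of $\Gamma$. Fix $y_0\in Y$ and identify $\partial Y$ with $\Lambda_\theta$. We denote by $B(\xi,r)$ the balls of the visual quasi-metric $\rho_Y(\xi,\eta)=e^{-(\xi,\eta)_{y_0}}$. The first theorem is \cite[Theorem~A]{RW}, together with a formula for the dimension.

\begin{theoremalpha}\label{thm:A}
Suppose that $Y$ is $\Gamma$-equivariantly quasi-isometric to a Groves--Manning cusped space, and that $\psi\in\fa_\theta^*$ is $(\Gamma,\theta)$-proper with $\delta_\psi(\Gamma)=1$. Then there is $h>0$ such that
\[\lim_{r\to0}\frac{\log\nu_\psi(B(\xi,r))}{\log r}=h\qquad\text{for $\nu_\psi$-almost every }\xi\in\partial Y.\]
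In particular, $\nu_\psi$ has Hausdorff dimension $h$ for $\rho_Y$. Moreover, $h=-\vartheta'(1)$, where $\vartheta(t)$ is the critical exponent of $s\mapsto\sum_{\gamma\in\Gamma} e^{-tf_\psi(\gamma)-s\dY(y_0,\gamma y_0)}$.
\end{theoremalpha}

For Anosov groups and the premetric attached to a symmetric form $\psi$, Dey--Kim--Oh \cite{DKO} proved the stronger property of Ahlfors regularity. With cusps, that property can fail even in rank one.

\subsection{Regularity of Manhattan manifolds}
Let $\psi_0,\dots,\psi_m\in\fa_\theta^*$ be $(\Gamma,\theta)$-proper. Their \emph{Manhattan manifold parametrization} assigns to $\vv\in\R^m$ the critical exponent $\Theta(\vv)$ of
\[s\mapsto\sum_{\gamma\in\Gamma}e^{-\sum_{i=1}^m v_if_{\psi_i}(\gamma)-sf_{\psi_0}(\gamma)}.\]
The case $m=1$ goes back to Burger \cite{Bur}.

\begin{theoremalpha}\label{thm:B}
The function $\Theta:\R^m\to\R$ is $C^1$. Moreover, every point has a neighborhood on which $\Theta$ is $C^{1,\lambda}$ for some $\lambda>0$.
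\end{theoremalpha}

The first assertion is \cite[Theorem~B]{RW}, and it was proved independently by Kim--Oh--Zimmer \cite{KOZ}. The H\"older estimate appears to be new in this generality. Much more is known in special cases: thermodynamic formalism gives analyticity for Anosov groups and for some cusped surface groups (see the references in \cite{RW}). For Zariski dense $\Gamma$, strict concavity of the growth indicator follows from Theorem~\ref{thm:B} by convex duality, as explained in \cite{RW,KOZ}. We do not treat the results of \cite{RW} on relatively Morse groups, or those of \cite{KOZ} on general transverse groups.

\subsection{Comments on the proofs}
Both \cite{RW} and \cite{KOZ} follow a strategy of Cantrell--Tanaka \cite{CT}. They express the derivative of $\Theta$ by ergodic averages for a Bowen--Margulis--Sullivan measure, and show that these averages vary continuously with the linear form. This requires a flow space, finiteness and ergodicity of the measures, and control of their variation in the presence of cusps. The proof of Theorem~\ref{thm:A} in \cite{RW} uses the same flow, a first return map and Kingman's theorem. Another route to $C^1$-regularity, through equilibrium states on subshifts of finite type, is taken in \cite{CCCR}; it covers hyperbolic groups and certain right-angled groups.

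We work only with the sums $Z(u)=\sum_\gamma e^{-u(\gamma)}$, where $u$ is almost additive along geodesics. The first estimate says that $Z(u)$ is comparable to the reciprocal of the distance from $u$ to the Manhattan manifold. The second comes from one application of the Cauchy--Schwarz inequality:
\[Z(u+x)^2\,Z(u+y)^2\leqslant C\,Z(u)\,Z(u+2x)\,Z(u+x+y)\,Z(u+2y).\]
Suppose the manifold had a corner. Take $u$ near the corner, and let $x$ and $y$ point along its two sides. Then $u+x+y$ is much farther from the manifold than the other five points, and the inequality fails. This gives Theorem~\ref{thm:B}. Applying the same result with $\dY$ as one of the functions gives Theorem~\ref{thm:A}, by the Borel--Cantelli lemma. Apart from standard hyperbolic geometry and Lie theory, we quote only Theorem~\ref{thm:input}, whose contents are also inputs to \cite{RW}.

Several ingredients are borrowed. The first estimate follows from a differential inequality $|Z'|\asymp Z^2$. This method, including the truncation we use, is familiar from percolation \cite{AN}. It was applied to Green functions of hyperbolic groups by Gou\"ezel--Lalley \cite{GL} and Gou\"ezel \cite{Gou}, and of relatively hyperbolic groups by Dussaule \cite{Dus}. Lemma~\ref{lem:glue} is a version of the lemma of Abels--Margulis--Soifer \cite{AMS}, and its use in counting is as in \cite{Qui1,Gou}. The passage from differentiability to exact dimensionality is the argument of Ngai \cite{Ngai} and Heurteaux \cite{Heu} for $L^q$-spectra; Heurteaux also proved differentiability for quasi-Bernoulli measures. What we believe to be new is the displayed inequality and its use to bound second differences of the critical exponent.

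\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:series} proves the two estimates and a general regularity theorem. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from it in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\leqslant CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$.

\subsection{Hyperbolic geometry}\label{sec:geometry}
The Groves--Manning cusped space $X$ \cite{GM} is obtained from the Cayley graph of $\Gamma$, for a suitable finite symmetric generating set $S$, by attaching a combinatorial horoball to each left coset of each $P\in\Pc$. It is a locally finite hyperbolic graph, and $\partial X$ is the Bowditch boundary of $(\Gamma,\Pc)$. The group $\Gamma$ accumulates at every point of $\partial X$. Since $\Gamma$ is non-elementary, $\partial X$ is infinite and $\Gamma$ fixes none of its points.

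Let $|\gamma|$ be the distance from $e$ to $\gamma$ in $X$, and let $(\cdot,\cdot)$ be the Gromov product based at $e$. Fix $\delta$ with $(x,z)\geqslant\min\{(x,y),(y,z)\}-\delta$ on $X\cup\partial X$. For $a,b\in\Gamma$ we have
\begin{equation}\label{eq:product}
(a^{-1},b)=\tfrac12\big(|a|+|b|-|ab|\big)=|a|-(a,ab).
\end{equation}

Put $Q=\{e\}\cup S\cup\bigcup_{P\in\Pc}P$. Between two consecutive visits to $\Gamma$, a geodesic of $X$ crosses one Cayley edge or stays in one horoball. Hence its successive visits $\gamma_0,\gamma_1,\dots$ satisfy
\begin{equation}\label{eq:visits}
\gamma_n^{-1}\gamma_{n+1}\in Q.
\end{equation}
A geodesic ray that eventually stays in one horoball ends at a parabolic point. So a ray ending at a conical limit point visits $\Gamma$ infinitely often.

\begin{lemma}\label{lem:glue}
There are a finite set $\Sigma\subset\Gamma$ and $R\geqslant0$ such that, for all $a,b\in\Gamma$, some $\sigma\in\Sigma$ satisfies $(a^{-1},\sigma b)\leqslant R$.
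\end{lemma}

\begin{proof}
Otherwise, exhausting $\Gamma$ by finite sets, we find $a_n,b_n$ with $(a_n^{-1},\sigma b_n)\to\infty$ for every $\sigma\in\Gamma$. Along a subsequence, $a_n^{-1}\to\eta\in\partial X$ and $b_n\to\xi\in\partial X$. Then $\sigma\xi=\eta$ for all $\sigma$, so $\Gamma$ fixes $\xi$, a contradiction.
\end{proof}

Fix such $\Sigma$ and $R$. We call $a\in\Gamma$ a \emph{prefix} of $\gamma\in\Gamma$, and write $a\preceq\gamma$, if $(a,\gamma)\geqslant|a|-R$. By \eqref{eq:product}, this means $(a^{-1},a^{-1}\gamma)\leqslant R$. Hyperbolicity gives
\begin{equation}\label{eq:nested}
(a,a')\geqslant|a|-R-\delta\qquad\text{whenever }a,a'\preceq\gamma\text{ and }|a|\leqslant|a'|.
\end{equation}
In particular, two prefixes of $\gamma$ of equal length are at distance at most $2(R+\delta)$. Their lengths are integers not exceeding $|\gamma|+R$, so
\begin{equation}\label{eq:count}
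\#\{a:a\preceq\gamma\}\lesssim1+|\gamma|.
\end{equation}

\begin{definition}
A function $u:\Gamma\to\R$ is \emph{almost additive} if $|u(\gamma)|\lesssim1+|\gamma|$ and, for each $T$, the quantity $u(ab)-u(a)-u(b)$ is bounded on the pairs with $(a^{-1},b)\leqslant T$. A \emph{length function} is an almost additive function $\ell$ with $\ell(\gamma)\asymp1+|\gamma|$.
\end{definition}

Since $(a^{-1},b)\leqslant\min\{|a|,|b|\}$, multiplying $\gamma$ on either side by a fixed element changes an almost additive function by a bounded amount.

\subsection{Relatively Anosov groups}
Replacing $\theta$ by its union with its image under the opposition involution changes neither the functions $f_\psi$ nor the measures $\nu_\psi$. We therefore assume that $\theta$ is symmetric.

Let $\mu:\G\to\fa^+$ be the Cartan projection for $\G=\mathsf K\exp(\fa^+)\mathsf K$, and let $\Fc_\theta=\G/\mathsf P_\theta$. A sequence $g_n\in k_n\exp(\fa^+)\mathsf K$, with $k_n\in\mathsf K$, \emph{converges} to $\xi\in\Fc_\theta$ if $k_n\mathsf P_\theta\to\xi$ and $\alpha(\mu(g_n))\to\infty$ for all $\alpha\in\theta$. The set of such limits of sequences in $\Gamma$ is $\Lambda_\theta$. That $\Gamma$ is \emph{$\theta$-Anosov relative to $\Pc$} means that $(\Gamma,\Pc)$ is relatively hyperbolic and that:
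\begin{itemize}
\item $\alpha(\mu(\gamma))\to\infty$ as $\gamma\to\infty$, for every $\alpha\in\theta$;
\item distinct points of $\Lambda_\theta$ are transverse;
\item there is an equivariant homeomorphism $\partial X\to\Lambda_\theta$.
\end{itemize}
We identify $\partial X$ with $\Lambda_\theta$. A sequence in $\Gamma$ then has the same limit in $\partial X$ as in $\Fc_\theta$, because either limit is its attracting point for the convergence action on $\Lambda_\theta$.

\begin{theorem}[Canary--Zhang--Zimmer, Zhu--Zimmer]\label{thm:input}
Let $\psi\in\fa_\theta^*$ be $(\Gamma,\theta)$-proper.
\begin{enumerate}
\item We have $0<\delta_\psi(\Gamma)<\infty$, and there is $C\geqslant1$ with $C^{-1}|\gamma|-C\leqslant f_\psi(\gamma)\leqslant C|\gamma|+C$ for all $\gamma\in\Gamma$.
\item We have $\delta_\psi(P)<\delta_\psi(\Gamma)$ for every $P\in\Pc$.
\item If $\delta_\psi(\Gamma)=1$, then $\nu_\psi$ exists, is unique, and gives full measure to the conical limit points.
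\end{enumerate}
\end{theorem}

For (1), see \cite[Theorem~1.3 and Section~10]{CZZ} and \cite[Theorem~1.7]{ZZ}; the bounds are also recorded in \cite[Theorem~1.4(3)]{KO}. Part (2) is \cite[Corollary~7.2]{CZZ}. Part (3), which we need only for Theorem~\ref{thm:A}, is \cite[Theorems~1.1 and~1.4]{CZZ}.

We also recall the Tits representations (see \cite[Section~6.8]{BQ} and \cite[Section~3]{GGKW}). The space $\fa_\theta^*$ has a basis $(\chi_\alpha)_{\alpha\in\theta}$ of positive multiples of fundamental weights, and these forms are $(\Gamma,\theta)$-proper. For each $\chi=\chi_\alpha$ there is a representation $\tau$ of $\G$ on a Euclidean space, in which every $\xi\in\Fc_\theta$ determines a line $L_\xi$ and a hyperplane $H_\xi$, with the following properties.
\begin{itemize}
\item We have $\chi(\mu_\theta(g))=\log\|\tau(g)\|$, and $\chi(\beta^\theta_\xi(e,g))=-\log\|\tau(g^{-1})v\|$ for a unit vector $v\in L_\xi$.
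\item If $\xi$ and $\eta$ are transverse, then $L_\xi\not\subset H_\eta$.
\item Any limit of $\tau(g_n)/\|\tau(g_n)\|$ has image $L_\xi$ if $g_n\to\xi$, and has kernel $H_\eta$ if $g_n^{-1}\to\eta$.
\end{itemize}
The next lemma is well known; its second half is \cite[Lemme~6.6]{Qui2}.

\begin{lemma}\label{lem:cartan}
For every $\psi\in\fa_\theta^*$, the function $f_\psi$ is almost additive. If $b_n\in\Gamma$ converges to $\xi\in\partial X$, then for all $\gamma\in\Gamma$,
\[\psi(\beta_\xi^\theta(e,\gamma))=\lim_{n\to\infty}\big(f_\psi(b_n)-f_\psi(\gamma^{-1}b_n)\big).\]
\end{lemma}

\begin{proof}
By linearity, we may assume $\psi=\chi_\alpha$. The growth bound is Theorem~\ref{thm:input}(1). If almost additivity fails, there are $a_n,b_n$ with $(a_n^{-1},b_n)$ bounded and
\[\frac{\|\tau(a_nb_n)\|}{\|\tau(a_n)\|\,\|\tau(b_n)\|}\to0.\]
Neither sequence can have a constant subsequence. We may therefore assume that $a_n^{-1}\to\eta$ and $b_n\to\xi$ in $\partial X$, and that the normalized matrices of $a_n$ and $b_n$ converge to $A$ and $B$. Then $AB=0$, so $L_\xi\subset H_\eta$. But $\xi\neq\eta$ since $(a_n^{-1},b_n)$ is bounded, which contradicts transversality.

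For the second claim, every limit of $\tau(b_n)/\|\tau(b_n)\|$ has image $L_\xi$. Hence $\|\tau(\gamma^{-1}b_n)\|/\|\tau(b_n)\|\to\|\tau(\gamma^{-1})v\|$ for a unit vector $v\in L_\xi$.
\end{proof}

\section{Poincar\'e series of almost additive functions}\label{sec:series}

\subsection{A framework theorem for regularity}
Let $V$ be a finite-dimensional normed space of almost additive functions that contains a length function $\ell$. For $u\in V$, set
\[Z(u)=\sum_{\gamma\in\Gamma}e^{-u(\gamma)}\in(0,\infty],\qquad \Tl(u)=\inf\{s\in\R:Z(u+s\ell)<\infty\}.\]
The number $\Tl(0)$ is finite by Theorem~\ref{thm:input}(1), and $|u(\gamma)|\lesssim\|u\|\ell(\gamma)$. So $\Tl$ is finite and Lipschitz on $V$. It is convex by H\"older's inequality, and
\begin{equation}\label{eq:shift}
\Tl(u+s\ell)=\Tl(u)-s.
\end{equation}
We say that $f\in V$ \emph{has a gap} if
\begin{equation}\label{eq:gap}
\sum_{p\in Q}e^{-f(p)+\kappa\ell(p)}<\infty\qquad\text{for some }\kappa>0.
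\end{equation}

\begin{theorem}\label{thm:frame}
If $f\in V$ has a gap and $\Tl(f)=0$, then $\Tl$ is $C^{1,\lambda}$ on a neighborhood of $f$, for some $\lambda>0$.
\end{theorem}

In the applications, the hypotheses are checked as follows.

\begin{lemma}\label{lem:gap}
Let $\psi$ be $(\Gamma,\theta)$-proper, with $f_\psi\in V$. Then $\Tl(f_\psi)=0$ if and only if $\delta_\psi(\Gamma)=1$, and in this case $f_\psi$ has a gap.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:input}(1), we have $c\ell-C\leqslant f_\psi\leqslant C\ell$ for some $c,C>0$. This gives the equivalence. If $\delta_\psi(\Gamma)=1$, then $\sum_{p\in Q}e^{-(1-\ep)f_\psi(p)}<\infty$ for some $\ep>0$, by Theorem~\ref{thm:input}(2). So \eqref{eq:gap} holds with $\kappa=c\ep$.
\end{proof}

\subsection{Two estimates}
In the rest of this section, implied constants are uniform as long as the functions involved stay in a bounded subset of $V$. The errors in almost additivity have this uniformity because $V$ is finite-dimensional.

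Fix $a\in\Gamma$. To each $b\in\Gamma$ associate $\gamma=a\sigma b$, with $\sigma$ given by Lemma~\ref{lem:glue}. Then $a\preceq\gamma$ and $u(\gamma)=u(a)+u(b)+O(1)$, and each $\gamma$ arises at most $\#\Sigma$ times. Summing over $b$, we get
\begin{equation}\label{eq:cone}
e^{-u(a)}Z(u)\lesssim\sum_{\gamma\,:\,a\preceq\gamma}e^{-u(\gamma)}\qquad\text{for all }a\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:pole}
Let $f$ be as in Theorem~\ref{thm:frame}. There is a neighborhood $U$ of $f$ such that
\[Z(u)\asymp\frac1{|\Tl(u)|}\qquad\text{for all $u\in U$ with }\Tl(u)<0.\]
\end{lemma}

\begin{proof}
Let $U_0$ be a ball about $f$ on which $u\geqslant f-\kappa\ell/2$. By \eqref{eq:gap}, the sum $\sum_{p\in Q}\ell(p)e^{-u(p)}$ is bounded on $U_0$. Choose $U$ so small that $u+s\ell\in U_0$ whenever $u\in U$ and $|s|\leqslant2|\Tl(u)|$. For $s>\Tl(u)$ we have
\begin{equation}\label{eq:derivative}
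\frac{\mathrm d}{\mathrm ds}\,\frac1{Z(u+s\ell)}=\frac1{Z(u+s\ell)^2}\sum_{\gamma\in\Gamma}\ell(\gamma)e^{-(u+s\ell)(\gamma)}.
\end{equation}

\smallskip\noindent\emph{Upper bound.} Sum \eqref{eq:cone} over $a$ and use \eqref{eq:count}. For $u\in U_0$, this gives
\[Z(u)^2\lesssim\sum_{\gamma\in\Gamma}\ell(\gamma)e^{-u(\gamma)}.\]
Now let $u\in U$ with $\Tl(u)<0$. The derivative \eqref{eq:derivative} is then bounded below by a positive constant for $\Tl(u)<s\leqslant0$. Integrating, we get $1/Z(u)\gtrsim|\Tl(u)|$.

\smallskip\noindent\emph{Lower bound.} Let $Z_N$ be the sum $Z$ restricted to $|\gamma|\leqslant N$. Given $\gamma$, consider all factorizations $\gamma=apb$ with $p\in Q$ and $|\gamma|=|a|+|p|+|b|$. Each satisfies $u(\gamma)=u(a)+u(p)+u(b)+O(1)$. By \eqref{eq:visits}, cutting a geodesic from $e$ to $\gamma$ at its visits to $\Gamma$ produces such factorizations, with the lengths $|p|$ adding up to $|\gamma|$. (For $\gamma=e$, take $p=e$.) Thus $\ell(\gamma)\lesssim\sum_{\gamma=apb}\ell(p)$, and for $u\in U_0$,
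\[\sum_{|\gamma|\leqslant N}\ell(\gamma)e^{-u(\gamma)}\lesssim Z_N(u)^2\sum_{p\in Q}\ell(p)e^{-u(p)}\lesssim Z_N(u)^2,\]
uniformly in $N$. The analogue of \eqref{eq:derivative} for $Z_N$ holds for every $s$. For $u\in U$ with $\Tl(u)<0$, integrate it over $[2\Tl(u),0]$ to obtain
\[\frac1{Z_N(u)}\leqslant\frac1{Z_N(u+2\Tl(u)\ell)}+C|\Tl(u)|.\]
Since $2\Tl(u)<\Tl(u)$, the first term on the right tends to $0$ as $N\to\infty$. Hence $1/Z(u)\lesssim|\Tl(u)|$.
\end{proof}

\begin{lemma}\label{lem:CS}
For $u,x,y$ in a bounded subset of $V$,
\[Z(u+x)^2\,Z(u+y)^2\lesssim Z(u)\,Z(u+2x)\,Z(u+x+y)\,Z(u+2y).\]
\end{lemma}

\begin{proof}
Put $W(\gamma)=e^{-y(\gamma)}\sum_{a\preceq\gamma}e^{(y-x)(a)}$. Apply \eqref{eq:cone} to $u+y$, multiply by $e^{(y-x)(a)}$, and sum over $a$. The result is
\[Z(u+x)Z(u+y)\lesssim\sum_{\gamma\in\Gamma} e^{-u(\gamma)}W(\gamma).\]
By the Cauchy--Schwarz inequality, the square of the right side is at most $Z(u)\sum_\gamma e^{-u(\gamma)}W(\gamma)^2$. Expanding $W(\gamma)^2$ and ordering the two prefixes by length gives
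\[\sum_{\gamma\in\Gamma} e^{-u(\gamma)}W(\gamma)^2\leqslant2\sum_{\gamma\in\Gamma}\ \sum_{\substack{a,a'\preceq\gamma\\|a|\leqslant|a'|}}e^{-(u+2y)(\gamma)+(y-x)(a)+(y-x)(a')}.\]
Write $a'=ab$ and $\gamma=abc$. We have $(a^{-1},b)\leqslant R+\delta$ by \eqref{eq:nested} and \eqref{eq:product}, and $((ab)^{-1},c)\leqslant R$ since $a'\preceq\gamma$. By almost additivity, the exponent equals
\[-(u+2x)(a)-(u+x+y)(b)-(u+2y)(c)+O(1).\]
The triple $(a,b,c)$ determines $(\gamma,a,a')$, so the sum is at most a constant times $Z(u+2x)Z(u+x+y)Z(u+2y)$.
\end{proof}

\subsection{Second differences}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
For $u_0$ near $f$ and $w$ near $0$, consider the second differences
\begin{align*}
D(w)&=\Tl(u_0+w)+\Tl(u_0-w)-2\Tl(u_0),\\
E_\pm&=\Tl(u_0\pm2w)-2\Tl(u_0\pm w)+\Tl(u_0).
\end{align*}
They are non-negative by convexity, and $E:=E_++E_-=D(2w)-2D(w)$. Given a small $r>2E$, set
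\begin{align*}
u&=u_0+(\Tl(u_0)+r)\ell,\\
x&=w+(\Tl(u_0+w)-\Tl(u_0))\ell,\\
y&=-w+(\Tl(u_0-w)-\Tl(u_0))\ell.
\end{align*}
By \eqref{eq:shift},
\begin{gather*}
\Tl(u)=\Tl(u+x)=\Tl(u+y)=-r,\qquad\Tl(u+x+y)=-r-D(w),\\
\Tl(u+2x)=E_+-r\leqslant-r/2,\qquad\Tl(u+2y)=E_--r\leqslant-r/2.
\end{gather*}
These six points lie in $U$ when $\|u_0-f\|$, $\|w\|$ and $r$ are small enough. Lemmas~\ref{lem:pole} and~\ref{lem:CS} then give
\[r^{-4}\lesssim r^{-3}\,(r+D(w))^{-1}.\]
So $D(w)\leqslant Cr$, with $C\geqslant1$ independent of $u_0$, $w$ and $r$. Letting $r$ decrease to $2E$, we obtain
\[D(2w)\geqslant\Big(2+\frac1{2C}\Big)D(w)=:2^{1+\lambda}D(w),\qquad\text{with }0<\lambda<1.\]
Iterating until $2^kw$ reaches a fixed small size shows that $D(w)\lesssim\|w\|^{1+\lambda}$, uniformly for $u_0$ near $f$.

If $L_{u_0}$ is a subgradient of $\Tl$ at $u_0$, it follows that
\[0\leqslant\Tl(u_0+w)-\Tl(u_0)-L_{u_0}(w)\leqslant D(w)\lesssim\|w\|^{1+\lambda}.\]
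Thus $\Tl$ is differentiable at $u_0$, with derivative $L_{u_0}$. For $u_1$ near $u_0$, the affine approximations at $u_0$ and $u_1$ differ by $O(\|u_1-u_0\|^{1+\lambda})$ on the ball of radius $\|u_1-u_0\|$ about $u_0$. Hence $\|L_{u_1}-L_{u_0}\|\lesssim\|u_1-u_0\|^\lambda$.
\end{proof}

\section{Exact dimensionality}\label{sec:A}

Let $Y$ and $\psi$ be as in Theorem~\ref{thm:A}, and write
\[f=f_\psi,\qquad\nu=\nu_\psi,\qquad\ell(\gamma)=1+\dY(y_0,\gamma y_0).\]
Let $(\cdot,\cdot)_Y$ be the Gromov product of $Y$ at $y_0$, where $\gamma$ stands for $\gamma y_0$. By the stability of quasi-geodesics, the products $(\cdot,\cdot)$ and $(\cdot,\cdot)_Y$ on $\Gamma\cup\partial X$ are each bounded by an affine function of the other. Since $\ell(a)+\ell(b)-\ell(ab)=1+2(a^{-1},b)_Y$, it follows that $\ell$ is a length function.

\subsection{Shadows}
Define $O_T(\gamma)=\{\xi\in\partial Y:(\gamma,\xi)_Y\geqslant\ell(\gamma)-T\}$, and note that
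\begin{equation}\label{eq:complement}
(\gamma,\xi)_Y+(\gamma^{-1},\gamma^{-1}\xi)_Y=\ell(\gamma)+O(1).
\end{equation}
The following is Sullivan's shadow lemma \cite{Sul}, with its usual proof.

\begin{lemma}\label{lem:shadow}
For $T$ large enough, there is $C\geqslant1$ such that for all $\gamma\in\Gamma$:
\begin{enumerate}
\item $C^{-1}e^{-f(\gamma)}\leqslant\nu(O_T(\gamma))\leqslant Ce^{-f(\gamma)}$;
\item if $\gamma$ lies on a geodesic ray of $X$ from $e$ to $\xi$, then
\[B(\xi,e^{-\ell(\gamma)})\subset O_T(\gamma)\subset B(\xi,Ce^{-\ell(\gamma)}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi\in O_T(\gamma)$, and let $b_n\in\Gamma$ converge to $\xi$. By \eqref{eq:complement}, for large $n$ the product $(\gamma^{-1},\gamma^{-1}b_n)$ is bounded in terms of $T$. Lemma~\ref{lem:cartan} then gives $\psi(\beta_\xi^\theta(e,\gamma))=f(\gamma)+O_T(1)$. Therefore
\[\nu(\gamma^{-1}O_T(\gamma))\asymp e^{f(\gamma)}\nu(O_T(\gamma)).\]
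It remains to bound the left side from below. As $\Gamma$ has no fixed point, $\nu$ is not a Dirac mass, so we can fix two disjoint compact sets of positive measure. By \eqref{eq:complement} and hyperbolicity, any two points outside $\gamma^{-1}O_T(\gamma)$ have Gromov product at least $T-O(1)$. For large $T$, the set $\gamma^{-1}O_T(\gamma)$ therefore contains one of the two compact sets.

(2) Here $(\gamma^{-1},\gamma^{-1}\xi)=O(1)$, so $(\gamma,\xi)_Y=\ell(\gamma)+O(1)$ by \eqref{eq:complement}. Both inclusions follow from the hyperbolicity inequality for $\gamma$, $\xi$ and a third point $\eta\in\partial Y$.
\end{proof}

\subsection{Typical rays}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $V$ be the span of $f$ and $\ell$. By Lemma~\ref{lem:gap}, $\Tl(f)=0$ and $f$ has a gap. By Theorem~\ref{thm:frame}, the function $\vartheta(t)=\Tl(tf)$ is differentiable at $1$. Put $h=-\vartheta'(1)$. Since $f\geqslant c\ell-C$ for some $c>0$, we have $\vartheta(1+t)\leqslant-ct$ for $t>0$, and so $h>0$.

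For $\ep>0$, define two sets of exceptional elements:
\begin{align*}
\mathcal A_\ep&=\{\gamma\in\Gamma:|f(\gamma)-h\ell(\gamma)|\geqslant\ep\ell(\gamma)\},\\
\mathcal B_\ep&=\{ap:a\in\Gamma,\ p\in Q,\ |ap|=|a|+|p|,\ \ell(p)\geqslant\ep\ell(a)\}.
\end{align*}
Let $g=f-h\ell$. By \eqref{eq:shift}, $\Tl(f+tg)=\vartheta(1+t)+ht=o(t)$ as $t\to0$. Choose $t>0$ with $\Tl(f\pm tg)<\ep t$. At each element of $\mathcal A_\ep$, one of the two functions $\pm g+\ep\ell$ is non-positive. Hence
\[\sum_{\gamma\in\mathcal A_\ep}e^{-f(\gamma)}\leqslant Z(f+tg+\ep t\ell)+Z(f-tg+\ep t\ell)<\infty.\]
For $ap\in\mathcal B_\ep$ we have $f(ap)\geqslant f(a)+f(p)+\kappa(\ep\ell(a)-\ell(p))-O(1)$, with $\kappa$ as in \eqref{eq:gap}. Hence
\[\sum_{\gamma\in\mathcal B_\ep}e^{-f(\gamma)}\lesssim Z(f+\kappa\ep\ell)\sum_{p\in Q}e^{-f(p)+\kappa\ell(p)}<\infty.\]

Fix $T$ and $C$ as in Lemma~\ref{lem:shadow}. By part (1) of that lemma and the Borel--Cantelli lemma, $\nu$-almost every $\xi$ has the following property: for each rational $\ep>0$, it lies in $O_T(\gamma)$ for only finitely many $\gamma\in\mathcal A_\ep\cup\mathcal B_\ep$. By Theorem~\ref{thm:input}(3), we may also assume that $\xi$ is conical.

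A geodesic ray of $X$ from $e$ to $\xi$ then visits $\Gamma$ at infinitely many successive points $\gamma_n$. We have $\xi\in O_T(\gamma_n)$ for all $n$, and $\gamma_{n+1}=\gamma_np_n$ with $p_n\in Q$ and $|\gamma_{n+1}|=|\gamma_n|+|p_n|$. Since the $\gamma_n$ eventually avoid $\mathcal A_\ep$ and $\mathcal B_\ep$,
\[\frac{f(\gamma_n)}{\ell(\gamma_n)}\to h\qquad\text{and}\qquad\Big|\frac{\ell(\gamma_{n+1})}{\ell(\gamma_n)}-1\Big|\leqslant\frac{\ell(p_n)}{\ell(\gamma_n)}\to0.\]
For small $r$, let $n$ be the last index with $r\leqslant e^{-\ell(\gamma_n)}$, and let $k$ be the first index with $Ce^{-\ell(\gamma_k)}\leqslant r$. By the second limit, $\ell(\gamma_n)$ and $\ell(\gamma_k)$ are both asymptotic to $-\log r$ as $r\to0$. Lemma~\ref{lem:shadow} now gives
\[r^{h+o(1)}=C^{-1}e^{-f(\gamma_k)}\leqslant\nu(B(\xi,r))\leqslant Ce^{-f(\gamma_n)}=r^{h+o(1)}.\]
This proves exact dimensionality. The statement on Hausdorff dimension is the standard consequence \cite{You}, since a small power of $\rho_Y$ is comparable to a metric.
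\end{proof}

\section{Regularity of Manhattan manifolds}\label{sec:B}

To apply Lemma~\ref{lem:gap}, we need to know that the forms on the Manhattan manifold are proper. This is known (see the introduction of \cite{KOZ}). We give a direct proof, modeled on Kraft's inequality for prefix-free codes.

\begin{lemma}\label{lem:proper}
Let $V$ and $\ell$ be as in Section~\ref{sec:series}. If $f\in V$ satisfies $\Tl(f)\leqslant0$, then $f(\gamma)\to+\infty$ as $\gamma\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $f$ is bounded above on a sequence $a_n\to\xi\in\partial X$. Given $R'$, choose $\sigma_1,\sigma_2,\sigma_3\in\Gamma$ so close to three distinct boundary points that no geodesic passes within $R'$ of all of them. For each $n$, one of the elements $a_n\sigma_i$ is then at distance more than $R'$ from a fixed ray $[e,\xi)$. Replace $a_n$ by this element. We still have $a_n\to\xi$, and $f(a_n)$ is still bounded above. The distance from $a$ to $[e,\xi)$ is $|a|-(a,\xi)+O(1)$, so for $R'$ large we get
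\begin{equation}\label{eq:off}
(a_n,\xi)<|a_n|-R-2\delta.
\end{equation}

Pass to a subsequence with $(a_k,\xi)\geqslant|a_n|$, and hence $|a_k|>|a_n|$, whenever $k>n$. If $a_n$ and $a_k$ were prefixes of the same element, then \eqref{eq:nested} would give
\[(a_n,\xi)\geqslant\min\{(a_n,a_k),(a_k,\xi)\}-\delta\geqslant|a_n|-R-2\delta,\]
contrary to \eqref{eq:off}. So the sets $\{\gamma:a_n\preceq\gamma\}$ are pairwise disjoint. Take $u=f+s\ell$ with $0<s\leqslant1$, sum \eqref{eq:cone} over the $a_n$, and divide by $Z(u)<\infty$. We find that $\sum_ne^{-f(a_n)-s\ell(a_n)}$ is bounded independently of $s$. Letting $s\to0$ gives $\sum_ne^{-f(a_n)}<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $V$ be spanned by the constants and $f_{\psi_0},\dots,f_{\psi_m}$. By Lemma~\ref{lem:cartan} and Theorem~\ref{thm:input}(1), adding a large constant to $f_{\psi_0}$ gives a length function $\ell\in V$. Constants do not affect convergence, so $\Theta(\vv)=\Tl(\sum_{i=1}^m v_if_{\psi_i})$.

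Fix $\vv\in\R^m$ and let $\psi=\sum_{i=1}^m v_i\psi_i+\Theta(\vv)\psi_0$. Then $\Tl(f_\psi)=0$. By Lemma~\ref{lem:proper}, the form $\psi$ is $(\Gamma,\theta)$-proper, and by Lemma~\ref{lem:gap}, $f_\psi$ has a gap. Finally, \eqref{eq:shift} gives
\[\Theta(\vv+\vw)=\Theta(\vv)+\Tl\Big(f_\psi+\sum_{i=1}^m w_if_{\psi_i}\Big).\]
By Theorem~\ref{thm:frame}, $\Theta$ is $C^{1,\lambda}$ near $\vv$ for some $\lambda>0$.
\end{proof}

\end{document}
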